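# Critical field of a large magnetic particle with radial surface anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature critical field of a large simple cubic spherical particle with uniaxial anisotropy $K_c$ in the core and radial anisotropy $K_s$ on the surface. For exchange $J\gg K_c$ it is governed by $k=K_s/\sqrt{2JK_c}$. For a field along the easy axis we obtain it for every $k$: it falls from the Stoner-Wohlfarth value to exactly one half of it, and is given in closed form for $k\ge1-1/\sqrt2$. For $k\le1/10$ we obtain the limit-of-metastability curve outside a narrow sector about the hard axis. We also show that the Stoner-Wohlfarth value is not recovered at infinite size for any $K_s>0$. The results are proved on the lattice, for overdamped Landau-Lifshitz dynamics and without assuming small spin deviations.

## I. STATEMENT OF THE PROBLEM

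This work concerns the field at which a large spherical particle with radial surface anisotropy loses metastability. The particle consists of the sites ${\bf x}_i$ of $\mathbb Z^3$, or of $(\mathbb Z+\frac12)^3$, with $|{\bf x}_i|\le R$. Sites with fewer than six neighbours form the surface $\partial$, and ${\bf n}_i={\bf x}_i/|{\bf x}_i|$. The Hamiltonian is that of Dimian and Kachkachi [1,2],

$$
{\cal H}=-J\sum_{\langle i,j\rangle}{\bf S}_i\cdot{\bf S}_j-g\mu_B{\bf H}\cdot\sum_i{\bf S}_i-K_c\sum_{i\notin\partial}S_{iz}^2-K_s\sum_{i\in\partial}({\bf S}_i\cdot{\bf n}_i)^2 ,
\tag{1}
$$

with unit spins and $J,K_c,K_s>0$. In terms of $j=J/K_c$ and $k_s=K_s/K_c$, put

$$
\delta=\sqrt{j/2},\qquad k=\frac{k_s}{\sqrt{2j}},\qquad {\bf h}=\frac{g\mu_B{\bf H}}{2K_c}=(h_1,0,-h_3)=h(\sin\psi,0,-\cos\psi),
$$

where $0\le\psi<\pi/2$. The length $\delta$ is the domain-wall width. The spins follow the overdamped Landau-Lifshitz equation

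$$
\dot{\bf S}_i={\bf F}_i-({\bf S}_i\cdot{\bf F}_i){\bf S}_i,\qquad
{\bf F}_i=\delta^2\sum_{j\sim i}{\bf S}_j+{\bf h}+
\begin{cases}S_{iz}{\bf e}_z,&i\notin\partial,\\ 2k\delta({\bf S}_i\cdot{\bf n}_i){\bf n}_i,&i\in\partial .\end{cases}
\tag{2}
$$

Below the Stoner-Wohlfarth (SW) field $h_{SW}=(\sin^{2/3}\psi+\cos^{2/3}\psi)^{-3/2}$, a rigid spin has a metastable direction with $S_z>0$ [3]. Start all spins in this direction; for $\psi=0$ this is the saturated state. The *critical field* $h_c$ is the infimum of the fields $h<h_{SW}$ at which some spin later reverses, meaning $S_{iz}<0$. We set $h_c=h_{SW}$ if there is no such field.

References [1,2] studied small particles numerically. For $k_s/j\sim0.01$ they found the SW astroid scaled by the fraction of core spins, and concluded that the SW field is recovered at infinite size. They placed the onset of large deviations at $K_s\sim J$. Later analytical work, mostly on Néel's form of surface anisotropy, expands about a collinear state [4–7]. It requires small spin deviations and does not give the nonlinear instability studied here. Surface nucleation has been treated in continuum models by linear stability [8,9] and through energy barriers [10].

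The closest earlier calculation is that of Pizzini *et al.* [11]. They used the first integral of a one-dimensional profile to obtain a shrunken astroid at a straight film edge with a constant Dzyaloshinskii-Moriya torque. We use the same idea. In model (1), however, the torque depends on both the spin and the surface orientation, the spins are not coplanar, and the boundary is an atomic staircase. The reduction to one dimension must therefore be proved, and the orientation that fails first must be found.

## II. RESULTS AND DISCUSSION

### A. The limiting critical field

The energy of a rigid spin at angle $\omega$ from ${\bf e}_z$ in the $xz$ plane satisfies

$$
W(\omega)=\tfrac12\sin^2\omega-h_1\sin\omega+h_3\cos\omega,\qquad W'=\sin\omega\cos\omega-Z,\qquad Z=h_1\cos\omega+h_3\sin\omega .
$$

For $0<h<h_{SW}$, $W$ has a metastable minimum $\theta$, a maximum $\theta_b\in(\theta,\pi/2)$ and a deeper minimum $\theta_1\in(\pi/2,\pi]$. It has no other critical point in $[\theta,3\pi/2]$. Write $h_1=\lambda\sin\theta$ and $h_3=(1-\lambda)\cos\theta$, with $\lambda=\sin^2\gamma$ and $\theta<\gamma<\pi/2$. Then

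$$
f(\omega)^2\equiv2[W(\omega)-W(\theta)]=4\sin^2\frac{\omega-\theta}2\Big[\lambda-\sin^2\frac{\omega+\theta}2\Big].
\tag{3}
$$

We take $f\ge0$ on $[\theta,\omega_*]$, where $\omega_*=2\gamma-\theta$. This is the restoring torque of the core on a flat surface tilted to $\omega$. The opposing torque per unit area is at most $kT(\omega)$, with

$$
T(\omega)=\max_{\omega\le\alpha\le\omega+\pi/2}\sin\alpha\,\sin2(\alpha-\omega),\qquad 0\le\omega\le\pi/2 .
\tag{4}
$$

Here $\alpha$ is the polar angle of the normal, and $\sin\alpha$ is the areal density of surface sites. We also define $T_0=T$ on $[0,\pi/4]$ and $T_0=\sin2\omega$ on $[\pi/4,\pi/2]$.

The symbol ${\rm Lim}$ means $R\to\infty$ followed by $\delta\to\infty$, at fixed $k$ and $\psi$. Either the upper or the lower limit may be taken in $R$.

**Theorem 1.** *Let $k\le1/10$ and $\cos\psi\ge2k^2$. Then ${\rm Lim}\,h_c=h_*$, the unique root in $(0,h_{SW})$ of*

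$$
M(h)\equiv\max_{\theta\le\omega\le\pi/2}\big[W(\omega)-\tfrac12k^2T(\omega)^2\big]-W(\theta)=0 .
\tag{5}
$$

By (3), the limit-of-metastability curve is $h_1=\Lambda\sin\theta$, $h_3=(1-\Lambda)\cos\theta$, with

$$
\Lambda(\theta)=\min_{\theta<\omega\le\pi/2}\Big[\sin^2\frac{\omega+\theta}2+\frac{k^2T(\omega)^2}{4\sin^2\frac{\omega-\theta}2}\Big].
$$

As $k\to0$, $\Lambda\to\sin^2\theta$, which is the SW astroid. The excluded sector extends less than $1.2^\circ$ from the hard axis.

**Theorem 2.** *Let $\psi=0$ and let $k>0$ be arbitrary. Then ${\rm Lim}\,h_c=h_*$, the root of (5) with $T$ replaced by $T_0$:*

$$
h_*=\max_{0<\omega\le\pi/2}\Big[\cos^2\frac\omega2-\frac{k^2T_0(\omega)^2}{4\sin^2(\omega/2)}\Big].
\tag{6}
$$

*With $k_1=1-1/\sqrt2$,*

$$
1-k\le h_*\le1-\frac{4k}{3\sqrt3}\quad(k\le k_1),
\qquad
h_*=\frac{(1+c_k)^2}{2+3c_k},\quad c_k=\frac{\sqrt{1+3/(4k^2)}-1}{3}\quad(k\ge k_1).
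\tag{7}
$$

*The same threshold holds for every axial field sweep from saturation, however slow, in the following sense. Fix $h$, and take $\delta$ and then $R$ large. If $h<h_*$ and the reversed field never exceeds $h$, no spin reverses. If $h_*<h<1$ and the field is finally held at $h$, some spin reverses.*

Thus $h_*$ decreases from $1$ to $1/2$ as $k$ grows. In both theorems the instability produces a domain: for $h_*<h<h_{SW}$ and any $L$, relaxation from the SW state reverses a cube of side $L\delta$ once $\delta$ and then $R$ are large.

The next statement needs no limit in $j$.

**Theorem 3.** *For $\psi=0$ and all $J,K_c,K_s>0$, $\limsup_{R\to\infty}h_c<1=h_{SW}$.*

In particular, the extrapolation made in Refs. [1,2] fails, in this dynamics, at their values $j=100$, $k_s=1$.

**Uniqueness of the root.** If $M(h)\ge0$, the maximum in (5) is attained at some $\omega>\theta$. Lowering $h$ does not increase $\theta$, and it increases $W(\omega)-W(\theta)$ because $Z>0$. Hence $M>0$ at all smaller fields. Also $M>0$ near $h=0$ and $M<0$ near $h_{SW}$. So $M>0$ below $h_*$ and $M<0$ above it.

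In the proofs, $D$ denotes a difference along a bond, $(\Delta v)_i=\sum_{j\sim i}(v_j-v_i)$, and $\sigma({\bf n})=\max(|n_x|,|n_y|,|n_z|)$.

### B. The surface torque

The function maximised in (4) is strictly log-concave. Its maximiser $\alpha(\omega)$ is therefore smooth and solves $\cot\alpha+2\cot2(\alpha-\omega)=0$. The sign of the left side at $\alpha=\pi/4,\pi/2,3\pi/4$ shows that $\pi/4<\alpha(\omega)<3\pi/4$, and that $\alpha(\omega)<\pi/2$ exactly when $\omega<\pi/4$. Moreover,

$$
T'/T=\cot\alpha(\omega),\qquad \frac4{3\sqrt3}=T(0)=T(\tfrac\pi2)\le T\le T(\tfrac\pi4)=1,\qquad \cot\alpha(\tfrac\pi2)=-\frac1{\sqrt2}.
\tag{8}
$$

**Derivation of (7) from (6).** Put $c=\cos\omega$. For $\omega\ge\pi/4$ the bracket in (6) equals $B(c)=\frac12(1+c)(1-4k^2c^2)$. For $\omega\le\pi/4$ it is at most $B(c)$, since $T\ge\sin2\omega$. The function $B$ increases up to $c_k$ and then decreases, and $c_k\le1/\sqrt2$ exactly when $k\ge k_1$. This gives the closed form.

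For $k\le k_1$ the maximum is attained at some $\omega\le\pi/4$. The upper bound follows from (8) and $y+k^2T^2/(4y)\ge kT$. The lower bound follows by choosing $\sin^2(\omega/2)=k/2$.

**Lemma 1.** *Let ${\bf S}$ have polar angle $\omega\in(0,\pi/2]$, and let ${\bf e}_\omega$ be the unit vector of increasing $\omega$. For every unit vector ${\bf n}$,*

$$
2\sigma({\bf n})\,({\bf S}\cdot{\bf n})({\bf n}\cdot{\bf e}_\omega)\le T(\omega).
$$

*If $(S_xn_x+S_yn_y)n_z\ge0$, then $T$ can be replaced by $T_0$.*

*Proof.* Choose the sign of ${\bf n}$ so that its polar angle is $\vartheta\le\pi/2$. Let $c$ be the cosine of the azimuth between ${\bf n}$ and ${\bf S}$. Then

$$
2({\bf S}\cdot{\bf n})({\bf n}\cdot{\bf e}_\omega)=2(\cos\omega\cos\vartheta+c\sin\omega\sin\vartheta)(c\cos\omega\sin\vartheta-\sin\omega\cos\vartheta).
$$

This is convex in $c$, so it is at most $\sin2(\alpha-\omega)$ with $\alpha=\vartheta$ or $\alpha=\pi-\vartheta$. Also $\sigma\le\max(\sin\alpha,|\cos\alpha|)$.

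For $\pi/4\le\alpha\le3\pi/4$ the bound is now (4). For $\alpha<\pi/4$, replace $\alpha$ by $\pi/2-\alpha$. This exchanges sine and cosine, and increases $\sin2(\alpha-\omega)$ by $2\cos2\alpha\sin2\omega\ge0$. The case $\alpha>3\pi/4$ follows from the symmetry $(\alpha,\omega)\to(\pi-\alpha,\pi/2-\omega)$.

Under the extra hypothesis we may take $0\le c\le1$. At $c=0$ the expression is nonpositive. At $c=1$ it is $\sin2(\vartheta-\omega)$, which is at most $\sin2\omega$ for $\omega\ge\pi/4$. ∎

### C. The staircase boundary

For $i\in\partial$ let $m_i=\sum{\bf n}_i\cdot{\bf e}$, summed over the missing bonds ${\bf e}$ at $i$. Every term is nonnegative. The outward bond along the largest coordinate is always missing, so $m_i\ge1/\sqrt3$.

Let $R\ge\delta^2$. Let $U(s)$ be smooth and bounded, with exponentially decaying derivatives, and put $u_i=U(s_i)$ with $s_i=(R-|{\bf x}_i|)/\delta$. Taylor's formula gives

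$$
\delta^2\Delta u=U''(s_i)+O(1/\delta)\quad(i\notin\partial),\qquad
\delta^2\Delta u=\delta\,U'(0)\,m_i+O(1)\quad(i\in\partial).
\tag{9}
$$

The flux $m_i$ varies from site to site. The next lemma allows us to replace it by $1/\sigma$. Correctors of this kind are standard in homogenisation [12]. Using entropy to control gradients is an idea from the theory of random walks [13].

**Lemma 2.** *Let $g_i=m_i-1/\sigma({\bf n}_i)$ on $\partial$ and $g_i=0$ elsewhere. The solution of $(1-\delta^2\Delta)\chi=\delta g$ satisfies $\max|\chi|\to0$ as $\delta\to\infty$, uniformly in $R\ge\delta^2$.*

*Proof.* Fix a site $a$ and solve $(1-\delta^2\Delta)G={\bf 1}_a$. Then $G>0$, $\sum G=1$ and $\chi_a=\delta\sum Gg$. Fix a large number $L$ and take $\delta\ge L$.

*(i) Weight near the surface.* By (9), $(1-\delta^2\Delta)(1+e^{-s_i/2})$ is nonnegative, and is at least $\delta/4$ on $\partial$, for large $\delta$. Hence $\sum_\partial G\le8/\delta$. The equation for $G$ gives $G_j\le7G_i$ for neighbours. So the sites within $O(L)$ of $\partial$ carry weight at most $C_L/\delta$.

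*(ii) Gradient.* Let $d_i$ be the $\ell^1$ distance from $a$. Then $\sum Gd=\delta^2\sum G\Delta d\le6\delta^2$. Gibbs' inequality, applied with the distribution proportional to $e^{-d/\delta^2}$, gives $-\sum G\ln G\le6+3\ln(1+2\delta^2)$. Multiplying the equation for $G$ by $\ln G$ gives

$$
\delta^2\sum DG\,D\ln G=\ln G_a-\sum G\ln G\le C\ln\delta .
$$

On a bond, $(DG)^2\le\max(G_i,G_j)\,DG\,D\ln G$. Let $\sum'$ run over the bonds within $O(L)$ of $\partial$. By (i) and the Cauchy-Schwarz inequality,

$$
{\sum}'|DG|\le C_L\,\delta^{-3/2}(\ln\delta)^{1/2}.
$$

*(iii) Local cancellation.* Take a smooth partition of unity on scale $L$, with $|\nabla\zeta|\le C/L$ and $|\nabla^2\zeta|\le C/L^2$ for each member $\zeta$. On a patch meeting the surface, ${\bf n}={\bf n}^0+O(1/L)$ for a fixed ${\bf n}^0$, since $R\ge L^2$. Let $I$ be the integral of $\zeta$ over the sphere.

For a lattice direction ${\bf e}$, put $\nu_{\bf e}(i)={\bf 1}\{{\bf e}\text{ missing}\}-{\bf 1}\{-{\bf e}\text{ missing}\}$. The sum of $\zeta({\bf x}_i+{\bf e}/2)-\zeta({\bf x}_i-{\bf e}/2)$ over the particle telescopes to $\sum\nu_{\bf e}\zeta+O(L)$. It also equals the integral of ${\bf e}\cdot\nabla\zeta$ over the ball, up to $O(L)$. The divergence theorem gives

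$$
\sum\nu_{\bf e}\zeta=({\bf n}^0\cdot{\bf e})I+O(L).
$$

Multiplying by ${\bf n}^0\cdot{\bf e}$ and summing over the three axes yields $\sum_\partial m\zeta=I+O(L)$.

Now choose ${\bf e}$ with ${\bf n}^0\cdot{\bf e}=\sigma({\bf n}^0)$. A surface site of the patch has $\nu_{\bf e}=1$ unless its bond ${\bf e}$ is present and a bond ${\bf e}'$ along a larger coordinate is missing. In that case ${\bf n}^0\cdot({\bf e}'-{\bf e})=O(1/L)$. The surface sites of the patch lie in a slab of thickness $O(1)$, so they then meet only $O(L)$ lattice lines parallel to ${\bf e}'-{\bf e}$. By convexity of the ball, each line contains at most one such exceptional site. Hence $\sum_\partial\zeta=\sigma({\bf n}^0)I+O(L)$, and

$$
\sum g\zeta=O(L).
$$

*(iv) Summation.* On each patch, replace $G$ by its minimum over the surface sites within $O(L)$ of the patch. There are at least $cL^2$ such sites. They are joined by paths of length $O(L)$ inside the particle, obtained by first decreasing and then increasing the moduli of the coordinates. Summing over patches,

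$$
|\chi_a|\le\frac{C\delta}L\sum_\partial G+C_L\,\delta{\sum}'|DG|\le\frac CL+C_L\Big(\frac{\ln\delta}\delta\Big)^{1/2}.
$$

Let $\delta\to\infty$ and then $L\to\infty$. ∎

### D. No reversal below $h_*$

We construct a product of spherical caps that the spins cannot leave, in the spirit of Ref. [14]. First suppose that $f(\bar\omega)>kT(\bar\omega)$ for some $\bar\omega\in(\theta,\pi/2)$. This holds for $h<h_*$ in Theorem 1, and in Theorem 2 when $k\le k_1$.

Let $W_\varepsilon=W-\varepsilon\omega$, and let $\theta_\varepsilon>\theta$ be its minimum near $\theta$. Define $U$ by

$$
U'=-\{2[W_\varepsilon(U)-W_\varepsilon(\theta_\varepsilon)]\}^{1/2},\qquad U(0)=\bar\omega .
$$

For small $\varepsilon>0$, $U$ decreases exponentially to $\theta_\varepsilon$ and satisfies $U''=W'(U)-\varepsilon$. Also $\kappa\equiv-U'(0)>kT(\bar\omega)$. Put

$$
\Theta_i=u_i-\kappa\chi_i-\chi_i^2 .
$$

By Lemma 2, $\theta<\Theta_i<\pi/2$ for large $\delta$. The equation for $\chi$ gives the identity

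$$
\delta^2\Delta(-\kappa\chi-\chi^2)=(\kappa+2\chi)(\delta g-\chi)-\delta^2\sum_{j\sim i}(D\chi)^2 .
$$

We have $\sin x\le x+|x|^3/6$ and $|D\Theta|^3\le C(\delta^{-3}+|D\chi|^3)$. Since $\max|\chi|\to0$, the last sum in the identity absorbs the terms $|D\chi|^3$. Together with (9), this gives

$$
\delta^2\sum_{j\sim i}\sin(\Theta_j-\Theta_i)\le
\begin{cases}W'(\Theta_i)-\varepsilon+o(1),&i\notin\partial,\\ -\delta\kappa/\sigma({\bf n}_i)+o(\delta),&i\in\partial .\end{cases}
\tag{10}
$$

Suppose that the polar angles satisfy $\omega_j\le\Theta_j$ for all $j$, with equality at $i$. At that site,

$$
{\bf S}_j\cdot{\bf e}_\omega\le\sin(\omega_j-\omega_i)\le\sin(\Theta_j-\Theta_i),\qquad {\bf h}\cdot{\bf e}_\omega\le Z(\Theta_i).
$$

By (2), (10) and Lemma 1,

$$
\dot\omega_i\le-\varepsilon+o(1)\quad(i\notin\partial),\qquad
\dot\omega_i\le-\frac{\delta}{\sigma({\bf n}_i)}[\kappa-kT(\bar\omega)]+o(\delta)\quad(i\in\partial).
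$$

Both bounds are negative for large $\delta$. The set $\{\omega_i\le\Theta_i\}$ is therefore invariant, and it contains the initial state. It remains invariant at all smaller fields, constant or time dependent, because $Z$ increases with $h$. The same inequalities show that the minimum of ${\cal H}$ over this set is interior, so it is a true local minimum.

For the rest of Theorem 2 we use symmetry. When $\psi=0$, a trajectory starting from saturation keeps four symmetries:

- $x\to-x$ with $S_x\to-S_x$;
- $y\to-y$ with $S_y\to-S_y$;
- $x\leftrightarrow y$ with $S_x\leftrightarrow S_y$;
- $z\to-z$ with $(S_x,S_y)\to-(S_x,S_y)$.

Let ${\cal C}$ be the set of symmetric states with $S_z\ge0$ everywhere and $0\le S_y\le S_x$ in the wedge $0\le y\le x$, $z\ge0$.

The trajectory stays in ${\cal C}$ until some spin reverses. To see this, put $X=S_x-S_y$ and $Y=S_y$ in the wedge, and regard $\mu_i={\bf S}_i\cdot{\bf F}_i$ as a given function of time. Then (2) is a linear system for the values of $X$ and $Y$ not forced to vanish by symmetry. Its surface terms are nonnegative multiples of

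$$
{\bf S}\cdot{\bf n}=n_xX+(n_x+n_y)Y+n_zS_z .
$$

A neighbour outside the wedge is a mirror image of a wedge site. It contributes $X+2Y$ or $X+Y$ at that site, or a diagonal term. All off-diagonal coefficients and sources are thus nonnegative, so $X,Y\ge0$ persists.

In ${\cal C}$, Lemma 1 holds with $T_0$. The preceding argument then applies whenever $f(\bar\omega)>kT_0(\bar\omega)$, that is, for all $h<h_*$. This proves the lower bounds in Theorems 1 and 2, including the one for sweeps.

### E. Reversal above $h_*$

So far the worst normal was allowed to depend on the tilt. We now show that above $h_*$ a single normal defeats all tilts.

**Lemma 3.** *Under the hypotheses of Theorem 1 or 2, let $h_*<h<h_{SW}$. There is an open interval of angles $\alpha\in(\pi/4,3\pi/4)$ with $\omega_*<\alpha<\theta+\pi/2$ and*

$$
f(\omega)<k\sin\alpha\,\sin2(\alpha-\omega)\qquad\text{for all }\omega\in[\theta,\omega_*].
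\tag{11}
$$

*Proof.* Read $T_0$ for $T$ in the case of Theorem 2. Since $M<0$, the maximum $\rho$ of $f/T$ on $[\theta,\min(\omega_*,\pi/2)]$ is less than $k$.

*The maximum is interior.* Since $f(\theta)=f(\omega_*)=0$, only the endpoint $\pi/2$ needs discussion. In Theorem 2, $M<0$ and $T_0(\pi/2)=0$ force $\omega_*<\pi/2$. In Theorem 1, suppose $\omega_*>\pi/2$. Then

$$
k^2>f(\pi/2)^2\ge2[W(\pi/2)-W(0)]\ge1-2\sqrt2\,h .
$$

So $h>0.35$ and $h_3>0.7k^2$. At $\pi/2$ it follows from (8) that $f'/f=-h_3/f^2<-0.7\cdot27/16<T'/T$. The maximum is therefore attained at an interior point $\bar\omega$.

Take $\alpha=\alpha(\bar\omega)$; in Theorem 2 take $\alpha=\pi/2$ if $\bar\omega\ge\pi/4$. The sinusoid $t(\omega)=\rho\sin\alpha\sin2(\alpha-\omega)$ is tangent to $f$ at $\bar\omega$. The Wronskian $N=f't-ft'$ satisfies

$$
N(\bar\omega)=0,\qquad N'=t\,(f''+4f),\qquad (f/t)'=N/t^2 .
$$

Put $u=(\omega+\theta)/2$, $v=(\omega-\theta)/2$ and $Q=\lambda-\sin^2u$. Differentiating (3),

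$$
\frac{4(f''+4f)}f=15-\frac{\sin2u\cot v+\cos2u}Q-\frac{\sin^2u\cos^2u}{Q^2}.
\tag{12}
$$

*Case of Theorem 2.* Here $u=v$. With $y=\sin^2u\in(0,\lambda)$, the right side of (12) times $Q^2$ is

$$
15(\lambda-y)^2-(\lambda-y)(3-4y)-y(1-y).
$$

This is convex in $y$ and negative at $y=\lambda$. So $f''+4f$ is negative throughout, or first positive and then negative. Since $N(0)=f'(0)t(0)\ge0$, we get $N\ge0$ before $\bar\omega$ and $N\le0$ after it, as long as $t>0$.

*Case of Theorem 1.* Put $w=\gamma-u$ and $\beta=v+w=\gamma-\theta$. Then $Q=\sin w\sin(2u+w)\ge\sin^2w$, because $u+w\le\pi/2$. Taking $v=w$ gives

$$
1-\cos\beta\le\max f=f(\theta_b)\le\rho<0.1 .
$$

Hence $\sin^2\beta<1/5$ and $\tan v\sin2w\le2\tan^2(\beta/2)<2/15$.

Since $Q\le\cos^2u$, Eq. (12) is nonpositive if $E\equiv\sin2u\cot v+\cos^2u-15Q\ge0$. We use

$$
Q\le\tfrac12\sin2w\sin2u+\sin^2w\cos^2u,\qquad \sin2u\ge2\cos^2u\tan v ,
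$$

to obtain

$$
\begin{aligned}
E&\ge\sin2u\,(\cot v-\tfrac{15}2\sin2w)+\cos^2u\,(1-15\sin^2w)\\
&\ge3\cos^2u\,[1-5(\sin^2w+\tan v\sin2w)] .
\end{aligned}
$$

Finally, since $\sin\beta\le\cos w$,

$$
\sin^2w+\tan v\sin2w=\frac{\sin^2\beta-\cos^2w\sin^2v}{\cos^2v}\le\sin^2\beta<\frac15 .
$$

Thus $f''+4f\le0$, and $N$ has the same signs as in the first case.

*End of the proof.* In both cases $f\le t$ on the interval about $\bar\omega$ where $t>0$. So $t$ cannot vanish in $(\theta,\omega_*)$, where $f>0$. Nor can it vanish at $\omega_*$, where $f$ has infinite slope. As $\rho<k$, (11) holds, except at $\omega=\theta$ if $\alpha=\theta+\pi/2$. Lowering $\alpha$ slightly removes this exception. The conditions are open in $\alpha$. ∎

**Reduction to a chain.** Choose ${\bf n}=(\sin\alpha,0,\cos\alpha)=(p,0,q)/r$, with coprime integers $p\ge|q|$ and $r=\sqrt{p^2+q^2}$. As $y$ runs over the lattice values in $[\sqrt R,3\sqrt R]$, the quantity $\sqrt{R^2-y^2}$ decreases by about $4$ in steps of order $R^{-1/2}$. We can therefore choose $y$ so that the point $\sqrt{R^2-y^2}\,{\bf n}+y{\bf e}_y$ is midway, up to $o(1)$, between two lattice planes normal to ${\bf n}$.

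In any fixed window about this point, the particle coincides for large $R$ with a lattice half-space, and ${\bf n}_i\to{\bf n}$. Equation (2) is Lipschitz and couples only neighbours. By Gronwall's inequality with exponential weights, its solution converges on finite time intervals to the half-space solution.

That solution lies in the $xz$ plane and depends only on the layer index $l=0,1,\dots$. Its angle obeys

$$
\dot\varphi_l=\delta^2\sum_{d}\sin(\varphi_{l+d}-\varphi_l)+
\begin{cases}-W'(\varphi_l),&l\ge p,\\ Z(\varphi_l)+k\delta\sin2(\alpha-\varphi_l),&l<p,\end{cases}
\tag{13}
$$

with $\varphi_l(0)=\theta$. The sum is over $d=\pm p,\pm q$ with $l+d\ge0$.

**Lemma 4.** *Let $\alpha$ be as in Lemma 3, and let $L>0$. For all large $\delta$, the solution of (13) eventually has $\cos\varphi_l<0$ throughout a slab of thickness $L\delta$.*

*Proof.* While all bond differences are at most $\pi/2$, the system is cooperative: each right side is nondecreasing in the other variables. Initially $\dot\varphi\ge0$, and this persists. The constant $\pi+\alpha$ is a supersolution if $\alpha\le\pi/2$, and the constant $\pi$ is one otherwise. Hence $\theta\le\varphi\le3\pi/2$.

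Multiply $\dot\varphi_l\ge0$ by $\varphi_l\eta_l^2$, where $\eta$ is a cutoff on scale $\delta$, and sum by parts. Using $x\sin x\ge2x^2/\pi$ and the Cauchy-Schwarz inequality, we find

$$
\sum(D\varphi)^2\le C/\delta
\tag{14}
$$

over any stretch of $\delta$ layers. For large $\delta$ the differences thus never reach $\pi/2$. So $\varphi$ increases to an equilibrium that satisfies (14).

Interpolate these equilibria linearly in $s=l/(r\delta)$. Since $p$ and $q$ are coprime, consecutive layers are joined by a bounded number of bonds. By (14) the interpolants are bounded in $H^1_{\rm loc}$. Any sequence $\delta\to\infty$ therefore has a subsequence converging weakly and locally uniformly to some $\Phi(s)\in[\theta,3\pi/2]$.

Test the equilibrium equations against $\zeta(s)/(r\delta)$, with $\zeta$ smooth and of bounded support. By (14), the sines may be replaced by their arguments. Using $p^2+q^2=r^2$ and $p/r=\sin\alpha$, we obtain

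$$
\Phi''=W'(\Phi),\qquad -\Phi'(0)=k\sin\alpha\,\sin2(\alpha-\Phi(0)).
\tag{15}
$$

The quantity $\Phi'^2/2-W(\Phi)$ is conserved. A solution confined to $[\theta,3\pi/2]$ thus tends to $\theta$, equals $\theta_b$, oscillates about $\theta_b$, or tends to $\theta_1$. In the first three cases $\Phi$ stays in $[\theta,\omega_*]$ and $|\Phi'|\le f(\Phi)$. This contradicts (11) and (15).

Hence $\Phi\to\theta_1$, and $\cos\theta_1<0$. Every subsequential limit has arbitrarily thick reversed slabs, which proves the lemma. ∎

The reduction to the chain carries this reversed region back to the sphere. This proves the upper bounds on ${\rm Lim}\,h_c$ in Theorems 1 and 2, and the statement about reversed cubes.

### F. Slow sweeps and finite exchange

**End of the proof of Theorem 2.** At constant field, (2) is a gradient flow. A trajectory that never reversed a spin would stay in the compact set ${\cal C}$ and accumulate at an equilibrium there. It suffices to exclude such equilibria for $h>h_*$.

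Suppose they exist for a sequence $R\to\infty$. Lemma 3 gives $\alpha<\pi/2$, so the windows of Sec. II E lie in the wedge. A subsequence yields a half-space equilibrium with $0\le S_y\le S_x$ and $S_z\ge0$. It satisfies

$$
\delta^2\sum_{j\sim i}S_{jx}+a_i=\mu_iS_{ix},\qquad \delta^2\sum_{j\sim i}S_{jy}=\mu_iS_{iy},
\tag{16}
$$

with $\mu_i$ bounded. Here $a_i=0$ in the core and $a_i=2k\delta({\bf S}_i\cdot{\bf n})\sin\alpha$ on the surface.

Because $S_x^2+S_z^2\ge1/2$, the surface values of $a_i$ are bounded away from zero. By (16) so are those of $S_x$, and $S_x>0$ everywhere. The ratio $\tau=S_y/S_x\in[0,1]$ obeys

$$
\delta^2\sum_{j\sim i}S_{ix}S_{jx}(\tau_j-\tau_i)=a_iS_{ix}\tau_i .
$$

Multiply by $\tau_i\eta_i^2$, where $\eta$ is a three-dimensional cutoff on scale $L$, and sum:

$$
\sum_i a_iS_{ix}\tau_i^2\eta_i^2=\delta^2\sum_{\langle i,j\rangle}S_{ix}S_{jx}\big[\tau_i\tau_j(D\eta)^2-(D(\tau\eta))^2\big]\le C\delta^2L .
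$$

The left side involves of order $L^2$ surface sites. Letting $L\to\infty$ shows that the infimum of $\tau$ over the surface is zero.

Translating along the surface and passing to a limit, we get an equilibrium with $S_y=0$ at one site. Since $S_y\ge0$, Eq. (16) gives $S_y\equiv0$. This equilibrium is planar, with angles in $[0,\pi/2]$. In that range the planar dynamics is cooperative, so the solution of (13) stays below it for all time. This contradicts Lemma 4. ∎

**Proof of Theorem 3.** Take $p=q=1$ in (13), so that $\alpha=\pi/4$. If the solution never exceeds $\pi/2$, it increases to an equilibrium with values in $[0,\pi/2]$.

At $h=1$ there is no such equilibrium. Indeed, $W'=\sin\varphi\,(\cos\varphi-1)\le0$, so the increments $\varphi_{l+1}-\varphi_l$ are nonincreasing. Boundedness makes them nonnegative. Then $\varphi_l$ increases to a zero of $W'$, which forces $\varphi\equiv0$. This violates the equation at $l=0$, since $k>0$.

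By compactness there is no such equilibrium for $h$ slightly below $1$ either. At such a field a spin reverses in finite time in the half-space, and hence in every sufficiently large particle. ∎

### G. Orders of magnitude

The following values come from the limiting formula (7); we do not bound the corrections at finite $j$. For $j=100$, as in Ref. [1]:

| $k_s$ | $k$ | $h_*$ at $\psi=0$ |
|---|---|---|
| 1 | 0.071 | between 0.929 and 0.946 |
| 10 | 0.71 | 0.552 |
| 100 | 7.1 | 0.501 |

The particles of Refs. [1,2] had radii of at most about $2\delta$, so their numerical data concern a different size regime.

For the cobalt parameters of Ref. [2], $J\simeq8$ meV and $K_c\simeq3\times10^{-17}$ erg per spin, one has $\delta\simeq15$ and $\sqrt{2JK_c}\simeq0.07J$. The estimate $K_s\simeq0.1J$ quoted in Ref. [5] then gives $k\simeq1.5$ and $h_*\simeq0.51$. This only illustrates the scale, since model (1) omits dipolar fields, which matter in large cobalt particles.

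## III. CONCLUSION

The effect of radial surface anisotropy on the critical field survives at infinite size, because a single patch of surface can nucleate a reversed domain. Large deviations from the SW model then set in at $K_s\sim\sqrt{JK_c}$, well below the scale $K_s\sim J$ found for small particles. Along the easy axis the loss is given exactly by (6) and (7), and it saturates at one half of the SW field. For weak surface anisotropy the astroid is replaced by the curve (5).

Several questions remain open. The proofs use overdamped dynamics, and for $k>k_1$ the lower bound uses the mirror symmetry of the saturated state. For oblique fields, the upper bound concerns relaxation from the SW state, and we have not found the exact curve for $k>1/10$ or very close to the hard axis. Finally, we follow the reversed domain over arbitrarily many wall widths but not across the whole particle. For the coercive field, at which the net magnetization changes sign, we therefore prove only that $h_*$ is a lower bound when $\psi=0$.
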